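\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Complete damage in laminates with cohesive interface]{Complete damage in hybrid laminates\\ with cohesive interface}
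\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence of energetic evolutions for two linearly elastic layers which are joined by a cohesive interface and whose stiffness may vanish under damage. This complete damage problem was left open by Bonetti, Cavaterra, Freddi and Riva, already for a bar. The result holds in every dimension, for every exponent $r>1$ of the damage gradient, and without convexity or smallness conditions. The evolutions consist of actual displacement fields, the interface is governed by their true maximal slip, and the energy balance is exact. We also show that evolutions with a small residual stiffness converge, up to subsequences, to evolutions of the complete damage model. The cohesive law has to satisfy one non-degeneracy condition, which holds for the usual loading--unloading laws. A one--dimensional example shows that without it there may be no energetic evolution at all.
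\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A hybrid laminate is a stack of brittle layers held together by cohesive interfaces. Under stretching the layers break into fragments, and the fragments slide and eventually detach. Alessi and Freddi \cite{AF1,AF2} proposed a variational model for this process, in which each layer carries a displacement $u_i$ and an irreversible damage variable $\alpha_i\in[0,1]$. For two layers over a domain $\Omega\subset\R^d$ we consider the energy
\begin{equation*}
\sum_{i=1}^2\Bigg(\underbrace{\frac12\int_\Omega E_i(\alpha_i)\,\CC_ie(u_i):e(u_i)\d x}_{\text{elasticity}}+\underbrace{\int_\Omega\Big(\frac1r|\nabla\alpha_i|^r+w_i(\alpha_i)\Big)\d x}_{\text{damage}}\Bigg)+\underbrace{\int_\Omega\varphi(\delta,\delta_h)\d x}_{\text{interface}},
\end{equation*}
where $\delta=|u_1-u_2|$ is the slip and $\delta_h$ is the largest slip attained so far. The usual phase--field exponent is $r=2$. An energetic evolution is a family of states, driven by a boundary displacement, which minimise this energy at each time and satisfy an energy balance.

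The analysis of the model was started by Bonetti, Cavaterra, Freddi and Riva \cite{BCFR}, for $d=1$ and $r=2$. As in the earlier works \cite{CT,DZ} on cohesive cracks, time--discretisation produces at first a generalised evolution, in which a fictitious variable $\gamma\ge\delta_h$ takes the place of $\delta_h$. The main result of \cite{BCFR}, Theorem~4.8, gives a true energetic evolution when the moduli $E_i$ are positive and of hardening type, the functions $w_i$ are uniformly convex, and the concavity of the cohesive law is so weak that the total energy is convex. Riva \cite{Riva} treated plates in any dimension by means of elliptic regularity. There the identification of the history variable again relies on convexity, and damage, when present, is incomplete and has exponent $r>d$. Generalised evolutions for anisotropic interfaces between undamageable plates are constructed in \cite{FR}.

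In all these works the stiffness is bounded away from zero, so the layers never actually break. The case of complete damage, $E_i(1)=0$, is posed as an open problem in \cite{BCFR}, where it is suggested to approach it as the limit of the models with moduli $E_i+\eps$. The existing theory for a single body does not carry over. The formulations of \cite{BMR,Mielke} give up the displacement and retain stresses and energies, while that of \cite{HK} removes the fragments which lose contact with the Dirichlet boundary. In a laminate such fragments still carry load through the interface, and their displacement enters both the energy and the history variable. Moreover, these papers work with $r>d$, so that the unbroken region is open. This excludes the planar phase--field case $r=d=2$.

Here we solve the complete damage problem for all $d\ge1$ and $r>1$. Our main result, Theorem~\ref{thm:main}, gives an energetic evolution, with displacement fields and with the true maximal slip, for continuous $w_i$ and for a class of moduli containing all the continuous non-increasing ones and all the continuous positive ones. It contains the existence statement of \cite[Theorem~4.8]{BCFR} as a special case. In Theorem~\ref{thm:eps} we carry out the limit $\eps\to0$, in the same range of $d$ and $r$. Besides continuity, monotonicity and a growth bound, the density $\varphi$ is subject to a single condition, which says that a history that can be acquired at no cost has no effect on the energy. It is natural to ask whether this condition can be dropped, as it can for generalised evolutions \cite[Theorem~2.11]{BCFR}. Theorem~\ref{thm:counter} shows that it cannot, even in the one--dimensional incomplete model of \cite{BCFR}.

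Our approach starts from the definition of admissible displacement. We require the relation between elongation and strain only along those segments on which the stiffness stays away from zero. This makes sense for discontinuous damage, it is preserved when damage grows, and it yields compactness up to piecewise rigid motions. The rigid motions can be removed from both layers at once without increasing the limit slip. The use of one--dimensional sections comes from the theory of functions of bounded deformation \cite{DM}, the recovery of a field from the edges of a simplex is borrowed from \cite{CCF}, and the form of the compactness statement is modelled on \cite{CCr}. For the evolution we use Young measures for the history as in \cite{CT}, the damage competitors of \cite{TM}, and the treatment of the work of \cite{DFT}. The history variable is then identified from a remainder in the lower energy estimate, with no regularity in time or space. The energy balance is also used to gain information on a cohesive memory variable in \cite{DZ} and, for cracks with free path, in \cite{CF}.

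Section~\ref{sec:setting} contains the assumptions and the notions of solution. Section~\ref{sec:comp} deals with compactness of displacements. Generalised evolutions are constructed in Section~\ref{sec:ex}, and Section~\ref{sec:equiv} shows that they are true ones. Section~\ref{sec:eps} treats the vanishing residual stiffness and Section~\ref{sec:counter} the counterexample. Two tools of a standard nature are placed in the Appendix.

\section{Setting of the Problem}\label{sec:setting}

Let $d\ge1$, $r\in(1,+\infty)$ and $T>0$. Let $\Omega\subset U\subset\R^d$ be bounded connected Lipschitz open sets such that $U\setminus\overline\Omega$ is Lipschitz as well. The displacement of both layers is prescribed on $U\cap\partial\Omega$ by a function $g\in AC([0,T];H^1(\Omega;\R^d))$, and we fix an everywhere defined representative of $\dot g$. We set
\[
H^1_D:=\{v\in H^1(U;\R^d)\mid v=0\text{ a.e. in }U\setminus\Omega\},\qquad \mc A:=\{\alpha\in W^{1,r}(\Omega)\mid 0\le\alpha\le1\}.
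\]
A rigid motion is an affine map with skew--symmetric gradient. The symbols $\vee$ and $\wedge$ stand for maximum and minimum, inequalities between functions are meant almost everywhere and componentwise, and $C$ denotes a constant which may change from line to line.

\subsection{The variables}
For $i=1,2$ the loss of stiffness is described by a function $E_i$ such that
\begin{equation}\label{hyp:E}
E_i\in C^0([0,1]),\qquad 0\le E_i(b)\le CE_i(a)\quad\text{whenever }0\le a\le b\le1.
\end{equation}
Every continuous positive function satisfies \eqref{hyp:E}, and so does every continuous non-negative non-increasing one, such as $(1-a)^2$ or $1-a$.

When dealing with a single layer we omit the index $i$. Given $\alpha\in\mc A$, let $E_\alpha:=E(\alpha)$ in $\Omega$ and $E_\alpha:=1$ in $U\setminus\Omega$, and let $A_\alpha:=\{E_\alpha>0\}$ be the unbroken region. We call a pair $(x,y)\in A_\alpha\times A_\alpha$ \emph{sound} if the segment $[x,y]$ lies in $U$ and the essential infimum of $E_\alpha$ on it, with respect to length, is positive. A change of representative of $\alpha$ affects only a negligible set of pairs. For a vector field $v$ and a matrix field $e$ we write
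\[
Jv(x,y):=(v(y)-v(x))\cdot(y-x),\qquad Ie(x,y):=\int_0^1e(x+s(y-x))(y-x)\cdot(y-x)\d s.
\]

\begin{defi}\label{def:V}
A measurable function $v\colon U\to\R^d$, vanishing outside $\Omega$, belongs to $V(\alpha)$ if there is a measurable field $e\colon U\to\R^{d\times d}_{\rm sym}$, vanishing outside $\Omega\cap A_\alpha$, such that
\[
\int_\Omega E_\alpha|e|^2\d x<+\infty\qquad\text{and}\qquad Jv=Ie\quad\text{for a.e. sound pair.}
\]
The field $e$ is unique by Lemma~\ref{lem:seg}, and we denote it by $e(v)$.
\end{defi}

\begin{rmk}\label{rmk:V}
Clearly $H^1_D\subset V(\alpha)$, with the usual strain on $A_\alpha$. By Lemma~\ref{lem:H1} below, $V(\alpha)=H^1_D$ if $E$ is positive. If $d=1$, the elements of $V(\alpha)$ are the functions of finite energy which are locally of class $H^1$ in the relatively open set $\{E(\alpha)>0\}\subset\overline\Omega$ and vanish at the unbroken Dirichlet end points.

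If $\alpha\le\wt\alpha$, then $E_{\wt\alpha}\le CE_\alpha$ by \eqref{hyp:E}. Hence $V(\alpha)\subset V(\wt\alpha)$, and the strain does not change on $A_{\wt\alpha}$.
\end{rmk}

A \emph{state} is a pair $q=(\bm v,\bm\alpha)$ with $\alpha_i\in\mc A$ and $v_i\in V_i(\alpha_i)$ for $i=1,2$. At time $t$ its displacements are $u_i=g(t)+v_i$, and its slip is $\delta=|v_1-v_2|$. Decorations are inherited, so that $\wt\delta$ and $\delta_n$ are the slips of $\wt q$ and $q_n$. The history slip of a family of states $q(t)$ is
\[
\delta_h(t):=\esssup_{\tau\in[0,t]}\delta(\tau),
\]
that is, the least measurable function $\Omega\to[0,+\infty]$ which dominates every $\delta(\tau)$, $\tau\le t$, almost everywhere. For equicontinuous slips it is the pointwise supremum.

\subsection{The energies}
Let $\CC_i(x,a)$ be symmetric linear operators on $\R^{d\times d}_{\rm sym}$, measurable in $x\in\Omega$ and continuous in $a\in[0,1]$. We assume that
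\begin{equation}\label{hyp:C}
C^{-1}|\xi|^2\le\CC_i(x,a)\xi:\xi\le C|\xi|^2,\qquad w_i\in C^0([0,1]),\qquad w_i\ge0.
\end{equation}
The stresses of a state are $\sigma_i[t,q]:=E_i(\alpha_i)\CC_i(\cdot,\alpha_i)\big(e(v_i)+e(g(t))\big)$. The elastic energy, the power of the loading and the damage energy are
\begin{gather*}
\mc E[t,q]:=\frac12\sum_{i=1}^2\int_\Omega\sigma_i[t,q]:\big(e(v_i)+e(g(t))\big)\d x,\qquad
\mc P[t,q]:=\sum_{i=1}^2\int_\Omega\sigma_i[t,q]:e(\dot g(t))\d x,\\
\mc D[\bm\alpha]:=\sum_{i=1}^2\int_\Omega\Big(\frac1r|\nabla\alpha_i|^r+w_i(\alpha_i)\Big)\d x.
\end{gather*}
Thus $\mc E[t,q]-\mc E[s,q]=\int_s^t\mc P[\tau,q]\d\tau$. By Remark~\ref{rmk:V} and dominated convergence,
\begin{equation}\label{eq:above}
\mc E[t,(\bm v,\bm\alpha_n)]\to\mc E[t,(\bm v,\bm\alpha)]\qquad\text{if }\bm\alpha_n\ge\bm\alpha\text{ and }\bm\alpha_n\to\bm\alpha\text{ in measure.}
\end{equation}

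The cohesive density is a function $\varphi\colon\{(y,z)\mid0\le y\le z\}\to[0,+\infty)$, with loading profile $\psi(y):=\varphi(y,y)$. We always assume:
\begin{itemize}
\item[($\varphi$1)] $\varphi$ is continuous and non-decreasing in each variable;
\item[($\varphi$2)] $\varphi(y,z)\le C(1+\psi(y))$.
\end{itemize}
We put $\Phi(y,z):=\varphi(y,y\vee z)$ and $\Phi(y,+\infty):=\lim_{z\to+\infty}\Phi(y,z)$. The function $\Phi$ is non-decreasing in each variable, continuous in $z\in[0,+\infty]$ and lower semicontinuous in $y$, and $\psi(y)\le\Phi(y,z)\le C(1+\psi(y))$.

For $0\le a<b\le+\infty$, the least cost of raising the history from $a$ to $b$ while the slip stays below $a$ is
\[
m(a,b):=\inf\Big\{\sum_{k=1}^N\big(\Phi(y_k,z_k)-\Phi(y_k,z_{k-1})\big)\ \Big|\ N\ge1,\ a=z_0\le\dots\le z_N=b,\ y_k\in[0,a]\Big\}.
\]
The non-degeneracy condition mentioned in the Introduction reads:
\begin{itemize}
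\item[($\varphi$3)] if $m(a,b)=0$, then $\Phi(\cdot,a)=\Phi(\cdot,b)$.
\end{itemize}

\begin{rmk}[\textbf{Examples}]\label{rmk:ex}
(a) Let $\psi\in C^1([0,+\infty))$ be non-negative, non-decreasing and bounded, with $k(z):=\psi'(z)/z$ non-increasing. Linear unloading corresponds to $\varphi(y,z)=\psi(z)-\frac12k(z)(z^2-y^2)$. For $y\le z_1\le z_2$ one has
\[
\varphi(y,z_2)-\varphi(y,z_1)=\frac12\int_{z_1}^{z_2}(z^2-y^2)\d(-k)(z).
\]
So $m(a,b)=0$ forces $k$ to be constant in $(a,b)$, and ($\varphi$1)--($\varphi$3) hold. This covers concave profiles and also laws with an initial elastic branch, such as the bilinear one.

(b) If $\varphi(y,z)=\varphi_1(y)+\varphi_2(z)$, then $m(a,b)=\varphi_2(b)-\varphi_2(a)$ and ($\varphi$3) holds.

(c) The densities of \cite[Theorem~4.8]{BCFR} satisfy ($\varphi$1)--($\varphi$3). Indeed, they are continuous, and there is $\bar\delta\le+\infty$ such that $\varphi$ is constant for $z\ge\bar\delta$, while its difference quotients in $z$ are locally bounded below by positive constants in $\{y<z<\bar\delta\}$. They are also non-decreasing in $y$. This gives ($\varphi$1), and also ($\varphi$3), since $m(a,b)>0$ for $a<\bar\delta$. Furthermore $\varphi(0,\cdot)\le C_0$, and $\varphi(\cdot,z)$ is convex and uniformly Lipschitz, with $\partial_y\varphi(z,z)=\psi'(z)$. Hence $\psi(z)-z\psi'(z)\le C_0$, which means that $(\psi(z)-C_0)/z$ is non-decreasing. So either $\varphi\le C_0$, or $\psi$ grows at least linearly. As $\varphi(y,z)\le C_0+Cy$, condition ($\varphi$2) follows in both cases.
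\end{rmk}

To allow for oscillations, we let fictitious history variables depend on an auxiliary parameter $\omega\in(0,1)$. For a measurable $\Gamma\colon\Omega\times(0,1)\to[0,+\infty]$ we set
\[
\mc K[\delta,\Gamma]:=\int_\Omega\int_0^1\Phi(\delta(x),\Gamma(x,\omega))\d\omega\d x,\qquad
\mc F[t,q,\Gamma]:=\mc E[t,q]+\mc D[\bm\alpha]+\mc K[\delta,\Gamma].
\]
Functions on $\Omega$ are regarded as independent of $\omega$.

\subsection{Energetic evolutions}
A state $q$ is \emph{stable} at time $t$ with history $\Gamma$ if
\begin{equation}\label{eq:stable}
\mc F[t,q,\Gamma]\le\mc F[t,\wt q,\Gamma]\qquad\text{for every state }\wt q\text{ with }\wt{\bm\alpha}\ge\bm\alpha.
\end{equation}
The competitor $\wt v_i=0$, $\wt\alpha_i=1$ shows that stable states satisfy
\begin{equation}\label{eq:bound}
\mc F[t,q,\Gamma]\le C,\qquad\text{with $C$ independent of $t$, $q$ and $\Gamma$.}
\end{equation}
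From now on \eqref{hyp:E}, \eqref{hyp:C}, ($\varphi$1) and ($\varphi$2) are in force, and $q^0$ is a \emph{stable initial state}, namely a state which is stable at time $0$ with history $\delta^0$. We write $F^0:=\mc F[0,q^0,\delta^0]$.

\begin{defi}\label{def:ev}
A family of states $q(t)$, $t\in[0,T]$, is an \textbf{energetic evolution} if:
\begin{itemize}
\item[(ID)] $q(0)=q^0$;
\item[(IR)] $\bm\alpha(s)\le\bm\alpha(t)$ for $s\le t$;
\item[(GS)] for every $t$, the state $q(t)$ is stable at time $t$ with history $\delta_h(t)$;
\item[(EB)] the function $\tau\mapsto\mc P[\tau,q(\tau)]$ is integrable, and for every $t$
\[
\mc F[t,q(t),\delta_h(t)]=F^0+\int_0^t\mc P[\tau,q(\tau)]\d\tau.
\]
\end{itemize}
A pair $(q,\Gamma)$ is a \textbf{generalised energetic evolution} if $\Gamma(t)$ is non-decreasing in $t$, $\Gamma(0)=\delta^0$, $\Gamma(t)\ge\delta(t)$, and the four conditions hold with $\Gamma(t)$ in place of $\delta_h(t)$.
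\end{defi}

For $\Omega=(0,L)\Subset U$, $r=2$, $\CC_i=1$, $g(t,x)=\bar u(t)x/L$ and positive $E_i$, these energetic evolutions are exactly those of \cite[Definition~1.5]{BCFR}. As in that paper, no regularity or measurability in time is required of the displacements.

\section{Compactness of Displacements}\label{sec:comp}

\subsection{Sound pairs and simplices}
If $f\in W^{1,1}_{\rm loc}(\R^d)$ and $h\in\R^d$, then for a.e. $x$
\begin{equation}\label{eq:ACL}
\esssup_{s\in(0,1)}|f(x+sh)-f(x)|\le|h|\int_0^1|\nabla f(x+sh)|\d s.
\end{equation}
To apply this to damage variables we extend them to $W^{1,r}(\R^d)$ by a bounded linear operator, with supports in a fixed ball. The function $E_\alpha$ keeps the value $1$ outside $\Omega$.

\begin{lemma}\label{lem:seg}
Let $\alpha\in\mc A$.
\begin{itemize}
\item[(i)] If $\alpha_n\in\mc A$ and $\alpha_n\wto\alpha$ in $W^{1,r}(\Omega)$, then along a subsequence $E_{\alpha_n}\to E_\alpha$ a.e. in $U$, and in $L^\infty([x,y])$ for a.e. pair $(x,y)$ with $[x,y]\subset U$.
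\item[(ii)] If $Z\subset A_\alpha$ has positive measure, so has the set of $(d+2)$-tuples of points of $Z$ which are pairwise sound.
\item[(iii)] The field $e$ in Definition~\ref{def:V} is determined by the restriction of $v$ to $A_\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f_n:=\alpha_n-\alpha$. By \eqref{eq:ACL} applied to $|f_n|^r$, and by Rellich's theorem,
\[
\int_{\R^d}\esssup_{s\in(0,1)}|f_n(x+sh)|^r\d x\le\|f_n\|_{L^r}^r+r|h|\,\|f_n\|_{L^r}^{r-1}\|\nabla f_n\|_{L^r}\to0.
\]
We integrate over $|h|\le\operatorname{diam}U$ and use the uniform continuity of $E$ to obtain (i).

Fix $\xi,\xi'$ in the unit ball $B_1$ and let $\rho\to0$. By \eqref{eq:ACL}, the continuity of translations and $|\partial\Omega|=0$, the essential supremum of $|E_\alpha-E_\alpha(x)|$ on $[x+\rho\xi,x+\rho\xi']$ tends to $0$ in measure with respect to $x\in U$. Also $\chi_Z(\cdot+\rho\xi)\to\chi_Z$ in measure. Hence the points $x+\rho\xi_k$ belong to $Z$ and are pairwise sound for all $(x,\xi_1,\dots,\xi_{d+2})\in Z\times B_1^{d+2}$ outside a set of vanishing measure. Fubini's theorem gives (ii).

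For the same reason, given $\eta>0$, the identity
\[
\rho^{-2}Jv(x,x+\rho\xi)=\int_0^1\big(e\chi_{\{E_\alpha>\eta\}}\big)(x+s\rho\xi)\,\xi\cdot\xi\d s
\]
holds, with $(x,x+\rho\xi)$ sound, for all $(x,\xi)\in\{E_\alpha>\eta\}\times B_1$ outside a set of vanishing measure. On $\{E_\alpha>\eta\}\times B_1$ the right-hand side converges in $L^2$ to $e(x)\xi\cdot\xi$. This proves (iii).
\end{proof}

\begin{lemma}\label{lem:simplex}
Let $x_0,\dots,x_d$ be affinely independent. For every vector field $v$ there is a rigid motion $\pi$ such that, for every $y$, the vector $v(y)-\pi(y)$ is a linear combination of the numbers $Jv(x_k,x_l)$ and $Jv(x_k,y)$, with vector coefficients independent of $v$. If all the points lie in a ball of radius $\rho$ and the simplex has volume at least $c\rho^d$, the coefficients are bounded by $C(c,d)/\rho$.
\end{lemma}

\begin{proof}
Write the affine interpolant of $v$ at the vertices as $\pi+S(\cdot-x_0)$, with $\pi$ rigid and $S$ symmetric. The relations $S(x_k-x_l)\cdot(x_k-x_l)=Jv(x_k,x_l)$ determine $S$ by polarisation. Since $J\pi=0$,
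\[
(v-\pi)(y)\cdot(y-x_k)=Jv(x_k,y)+S(x_k-x_0)\cdot(y-x_k),\qquad k=0,\dots,d.
\]
Subtracting these equations from the one with $k=0$, we find the products of $(v-\pi)(y)$ with the basis vectors $x_k-x_0$. The bound follows by scaling.
\end{proof}

\begin{lemma}\label{lem:H1}
Let $v\in V(\alpha)$. If $E_\alpha$ is bounded away from zero in a ball $B\subset U$, then $v\in H^1(B;\R^d)$ and $e(v)$ is its symmetrised gradient in $B$. If $E$ is positive, then $V(\alpha)=H^1_D$.
\end{lemma}

\begin{proof}
Almost all pairs in $B$ are sound, so $Jv=Ie(v)\in L^2(B\times B)$. Lemma~\ref{lem:simplex}, with vertices such that $Jv(x_k,\cdot)\in L^2(B)$, gives $v\in L^2(B;\R^d)$. Dividing $Jv(x,x+\rho\xi)=Ie(v)(x,x+\rho\xi)$ by $\rho^2$ and letting $\rho\to0$, we see that $e(v)$ is the distributional symmetrised gradient. Both claims follow from Korn's inequality.
\end{proof}

The next statement is an elementary instance of the averaging lemmas of \cite{GLPS}.

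\begin{lemma}\label{lem:avg}
If $f_n\wto f$ in $L^2(U;\R^{d\times d})$, the fields being extended by zero, then $If_n\to If$ strongly in $L^2(U\times U)$.
\end{lemma}

\begin{proof}
We may assume $f=0$. Plancherel's identity in $x$, for fixed $h=y-x$, gives
\[
\|If_n\|_{L^2(U\times U)}^2\le C\int_{\R^d}|\wh f_n(k)|^2\Big(\int_{|h|\le\operatorname{diam}U}1\wedge\frac4{|k\cdot h|^2}\d h\Big)\d k.
\]
The inner integral is bounded and vanishes as $|k|\to+\infty$. The functions $\wh f_n$ are bounded in $L^2$ and in $L^\infty$ and tend to $0$ pointwise. So the right-hand side tends to $0$.
\end{proof}

\subsection{The compactness result}

\begin{prop}[\textbf{Compactness}]\label{prop:comp}
Let $t\in[0,T]$ and let $q_n$ be states with $\mc E[t,q_n]+\mc D[\bm\alpha_n]\le C$. There are a subsequence and a state $q$ such that, for $i=1,2$:
\begin{itemize}
\item[(a)] $\alpha_{i,n}\to\alpha_i$ weakly in $W^{1,r}(\Omega)$ and a.e.;
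\item[(b)] $A_{\alpha_i}$ has a countable measurable partition on each piece of which $v_{i,n}$ converges a.e. to $v_i$, after subtraction of a sequence of rigid motions;
\item[(c)] $\delta\le\liminf_n\delta_n$ a.e. in $\Omega$;
\item[(d)] $\sigma_i[t,q_n]\wto\sigma_i[t,q]$ in $L^2$, and $\mc E[t,q]\le\liminf_n\mc E[t,q_n]$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume (a) and the conclusion of Lemma~\ref{lem:seg}(i). The first two steps concern each layer separately.

\emph{Step 1: elongations.} The fields $\zeta_n:=E_{\alpha_n}^{1/2}e(v_n)$ are bounded in $L^2$, so we may assume $\zeta_n\wto\zeta$. Set $e:=E_\alpha^{-1/2}\zeta$ on $A_\alpha$ and $e:=0$ elsewhere. For each $\eta>0$,
\[
f_n^\eta:=(E_{\alpha_n}\vee\eta)^{-1/2}\zeta_n\wto(E_\alpha\vee\eta)^{-1/2}\zeta=:f^\eta\quad\text{in }L^2.
\]
By Lemma~\ref{lem:avg} and a diagonal argument, $If_n^\eta\to If^\eta$ a.e. for every rational $\eta>0$. For a.e. sound pair $(x,y)$ there is such an $\eta$ for which $E_\alpha>2\eta$ a.e. on $[x,y]$. For large $n$ the pair is then sound for $\alpha_n$, with $E_{\alpha_n}>\eta$ a.e. on $[x,y]$, and so $Jv_n(x,y)=If^\eta_n(x,y)$. Therefore
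\begin{equation}\label{eq:Jconv}
Jv_n\to Ie\qquad\text{for a.e. pair which is sound for }\alpha.
\end{equation}

\emph{Step 2: fragments.} Let $Z\subset A_\alpha$ have positive measure. By Lemma~\ref{lem:seg}(ii), \eqref{eq:Jconv} and Fubini's theorem, there are affinely independent points $x_0,\dots,x_d$ and a set $Z'\subset Z$ of positive measure such that $Jv_n(x_k,x_l)$ and $Jv_n(x_k,y)$ converge for all $k,l$ and all $y\in Z'$. Lemma~\ref{lem:simplex} provides rigid motions $\pi_n$ such that $v_n-\pi_n$ converges on $Z'$. No further subsequence has been taken. By exhaustion, $A_\alpha$ is, up to a null set, a countable disjoint union of measurable pieces with this property. We take $U\setminus\Omega$ as one of the pieces, with $\pi_n=0$.

\emph{Step 3: matching the fragments.} Let $(\pi_n^j)_n$, $j\ge0$, be all the sequences found in this way, for both layers together. After a diagonal extraction, for all $j,k$ either $\pi_n^j-\pi_n^k$ converges, or its norm diverges and its normalisation converges to a rigid motion $\pi\ne0$. In the second case
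\begin{equation}\label{eq:diverge}
|(\pi_n^j-\pi_n^k)(x)|\to+\infty,\qquad|(\pi_n^j-\pi_n^k)(x)\cdot(y-x)|\to+\infty\qquad\text{for a.e. }(x,y).
\end{equation}
The first case defines an equivalence relation. We replace each sequence by a fixed representative of its class, choosing the zero sequence for its own class. Then any two sequences either coincide or satisfy \eqref{eq:diverge}. On each piece of $A_{\alpha_i}$ we define $v_i:=\lim_n(v_{i,n}-\pi_n^j)$, where $\pi^j_n$ is the sequence attached to the piece. Where exactly one layer is broken we give it the displacement of the other one, and where both are broken we set $v_1=v_2=0$.

Let $x$ and $y$ lie in pieces of the $i$-th layer with sequences $\pi_n^j$ and $\pi_n^k$. Since $J\pi^k_n=0$,
\[
Jv_{i,n}(x,y)=\big((v_{i,n}-\pi_n^k)(y)-(v_{i,n}-\pi_n^j)(x)\big)\cdot(y-x)+(\pi_n^k-\pi_n^j)(x)\cdot(y-x).
\]
By \eqref{eq:Jconv} and \eqref{eq:diverge}, for a.e. sound pair the two sequences coincide, and then $Jv_i=Ie_i$, where $e_i$ is the field of Step~1. Hence $v_i\in V_i(\alpha_i)$, $e(v_i)=e_i$, and (b) holds.

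At a.e. point of $A_{\alpha_1}\cap A_{\alpha_2}$ we have $\delta_n\to\delta$ if the two layers carry the same sequence there, and $\delta_n\to+\infty$ otherwise. Elsewhere $\delta=0$. This proves (c).

\emph{Step 4: stresses.} Let $Y_i[q]:=E_i(\alpha_i)^{1/2}\CC_i(\cdot,\alpha_i)^{1/2}\big(e(v_i)+e(g(t))\big)$, so that $\mc E[t,q]=\frac12\sum_i\|Y_i[q]\|^2_{L^2}$. By Step~1, $Y_i[q_n]$ converges weakly in $L^2$ to a field which agrees with $Y_i[q]$ on $\Omega\cap A_{\alpha_i}$. Outside this set $Y_i[q]=0$, and lower semicontinuity follows. The stress $\sigma_i[t,q_n]$ is the product of $Y_i[q_n]$ and $E_i(\alpha_{i,n})^{1/2}\CC_i(\cdot,\alpha_{i,n})^{1/2}$. This factor converges boundedly a.e., with limit zero outside $A_{\alpha_i}$, and (d) follows.
\end{proof}

\section{Existence Result}\label{sec:ex}

In this section we construct a generalised energetic evolution. Condition ($\varphi$3) is not used.

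\subsection{Time-discretisation}
Let $t_k:=kT/n$ and $\gamma^0:=\delta^0$. For $k=1,\dots,n$ we choose
\[
q^k\in\operatorname{argmin}\big\{\mc F[t_k,q,\gamma^{k-1}]\mid q\text{ is a state with }\bm\alpha\ge\bm\alpha^{k-1}\big\},\qquad\gamma^k:=\gamma^{k-1}\vee\delta^k.
\]
Minimisers exist by Proposition~\ref{prop:comp} and Fatou's lemma, because $\Phi(\cdot,z)$ is non-decreasing and lower semicontinuous. We set $(q_n(t),\gamma_n(t)):=(q^k,\gamma^k)$, where $t_k$ is the last node not exceeding $t$.

\begin{prop}\label{prop:disc}
The following properties hold as $n\to+\infty$.
\begin{itemize}
\item[(A1)] $\bm\alpha_n$ and $\gamma_n$ are non-decreasing in time, $\gamma_n\ge\delta_n$, and $\mc F[t,q_n(t),\gamma_n(t)]\le C$. Moreover $\bm\alpha_n(0)\wto\bm\alpha^0$ in $W^{1,r}$ and $\gamma_n(0)\to\delta^0$ in measure.
\item[(A2)] For every $t$, every state $(\wt{\bm v},\wt{\bm\alpha})$ and all $\wt{\bm\alpha}_n\in\mc A^2$ with $\wt{\bm\alpha}_n\ge\wt{\bm\alpha}\vee\bm\alpha_n(t)$,
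\[
\mc F[t,q_n(t),\gamma_n(t)]\le\mc F[t,(\wt{\bm v},\wt{\bm\alpha}_n),\gamma_n(t)]+o(1).
\]
\item[(A3)] There are measurable functions $p_n$, with $|p_n|\le C\|\dot g\|_{H^1}$ and $p_n(\tau)-\mc P[\tau,q_n(\tau)]\to0$ for every $\tau$, such that for every $t$
\[
\mc F[t,q_n(t),\gamma_n(t)]\le F^0+\int_0^tp_n\d\tau+o(1).
\]
\end{itemize}
\end{prop}

\begin{proof}
We have $\mc F[t_k,q^k,\gamma^k]=\mc F[t_k,q^k,\gamma^{k-1}]$, and $\mc F$ is non-decreasing in the history. So $q^k$ is stable at time $t_k$ with history $\gamma^k$. On states of bounded elastic energy, replacing $t_k$ by $t$ changes $\mc F$ by at most $C\|g(t)-g(t_k)\|_{H^1}$. This applies to $q^k$ by \eqref{eq:bound}, and to $(\wt{\bm v},\wt{\bm\alpha}_n)$ by \eqref{hyp:E}, which gives (A1) and (A2). Comparison with $q^{k-1}$ yields
\[
\mc F[t_k,q^k,\gamma^k]\le\mc F[t_{k-1},q^{k-1},\gamma^{k-1}]+\int_{t_{k-1}}^{t_k}\mc P[\tau,q^{k-1}]\d\tau.
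\]
Summing, we obtain (A3) with $p_n(\tau):=\mc P[\tau,q_n(\tau)]$.
\end{proof}

The rest of the section uses only (A1)--(A3). This will be needed in Section~\ref{sec:eps}.

\subsection{Extraction of convergent subsequences}
We apply Helly's theorem to the monotone functions $t\mapsto\int_\Omega h\,\alpha_{i,n}(t)\d x$, with $h$ in a countable dense set of non-negative integrable functions, and we apply Lemma~\ref{lem:helly} to $\gamma_n$. This gives a subsequence, independent of $t$ and not relabelled, and non-decreasing families $\bm\alpha(t)$ and $\Gamma(t)$, such that $\bm\alpha_n(t)\wto\bm\alpha(t)$ in $W^{1,r}$ and \eqref{eq:young} holds for every $t$. In particular $\bm\alpha(0)=\bm\alpha^0$, $\Gamma(0)=\delta^0$, and by ($\varphi$2)
\begin{equation}\label{eq:Kconv}
\mc K[\wt\delta,\gamma_n(t)]\to\mc K[\wt\delta,\Gamma(t)]\qquad\text{whenever }\psi(\wt\delta)\in L^1(\Omega).
\end{equation}

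Let $p:=\limsup_np_n\in L^1(0,T)$ and $q(0):=q^0$. For each $t>0$ we choose a further subsequence along which $p_n(t)\to p(t)$ and the conclusions of Proposition~\ref{prop:comp} hold for $q_n(t)$. We call $q(t)=(\bm v(t),\bm\alpha(t))$ the limit state. By the weak convergence of the stresses,
\begin{equation}\label{eq:p}
p(t)=\mc P[t,q(t)]\qquad\text{for every }t>0.
\end{equation}

\begin{lemma}\label{lem:lsc}
Let $q'$ be a limit of a subsequence of $q_n(t)$ in the sense of Proposition~\ref{prop:comp}. Then $\delta'\le\Gamma(t)$, and along this subsequence $\mc K[\delta',\Gamma(t)]\le\liminf_n\mc K[\delta_n(t),\gamma_n(t)]$.
\end{lemma}

\begin{proof}
Along the subsequence, the functions $y_l:=\delta'\wedge\inf_{n\ge l}\delta_n(t)$ increase to $\delta'$, and $\psi(y_l)\le\psi(\delta_l(t))$ is integrable. For $n\ge l$ we have $y_l\le\delta_n(t)\le\gamma_n(t)$. Formula \eqref{eq:young} with $f(x,z)=1\wedge(y_l(x)-z)^+$ gives $y_l\le\Gamma(t)$, and \eqref{eq:Kconv} gives $\mc K[y_l,\Gamma(t)]\le\liminf_n\mc K[\delta_n(t),\gamma_n(t)]$. We let $l\to+\infty$ by monotone convergence.
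\end{proof}

\subsection{Existence of generalised energetic evolutions}

\begin{prop}[\textbf{Global Stability}]\label{prop:stab}
For every $t$, the state $q(t)$ is stable at time $t$ with history $\Gamma(t)$.
\end{prop}

\begin{proof}
For $t=0$ this is an assumption. Let $t>0$ and let $\wt q$ be a state with $\wt{\bm\alpha}\ge\bm\alpha(t)$ and finite energy, so that $\psi(\wt\delta)\in L^1(\Omega)$. We work along the subsequence defining $q(t)$ and omit the argument $t$ of the sequences. Choose $\eta_n\to0^+$ so slowly that the sets $N_{i,n}:=\{\alpha_{i,n}>\wt\alpha_i+\eta_n\}$ have vanishing measure. Following \cite{TM}, let
\[
\wt\alpha_{i,n}:=\alpha_{i,n}\vee\big((\wt\alpha_i+\eta_n)\wedge1\big).
\]
These functions are admissible in (A2) and converge to $\wt\alpha_i$ in measure. Their gradient equals $\nabla\alpha_{i,n}$ a.e. in $N_{i,n}$, and is bounded by $|\nabla\wt\alpha_i|$ elsewhere. After cancelling the gradient terms on $N_{i,n}$, (A2) becomes
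\begin{multline*}
\mc E[t,q_n]+\sum_{i=1}^2\Big(\frac1r\int_{\Omega\setminus N_{i,n}}|\nabla\alpha_{i,n}|^r\d x+\int_\Omega w_i(\alpha_{i,n})\d x\Big)+\mc K[\delta_n,\gamma_n]\\
\le\mc E[t,(\wt{\bm v},\wt{\bm\alpha}_n)]+\mc D[\wt{\bm\alpha}]+\mc K[\wt\delta,\gamma_n]+o(1).
\end{multline*}
The right-hand side converges to $\mc F[t,\wt q,\Gamma(t)]$ by \eqref{eq:above} and \eqref{eq:Kconv}. Since $\chi_{\Omega\setminus N_{i,n}}\nabla\alpha_{i,n}\wto\nabla\alpha_i(t)$ in $L^r$, Proposition~\ref{prop:comp}(d) and Lemma~\ref{lem:lsc} show that the lower limit of the left-hand side is at least $\mc F[t,q(t),\Gamma(t)]$.
\end{proof}

The lower energy estimate follows from stability in the usual way. We keep a non-negative remainder, on which the next section is based.

\begin{prop}[\textbf{Lower Energy Estimate}]\label{prop:lower}
Let $(q,\Gamma)$ have all the properties of a generalised energetic evolution, except possibly the equality in (EB). For every $t\in(0,T]$ there is a sequence of partitions $0=s_0^j<\dots<s^j_{N_j}=t$ such that
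\[
\mc F[t,q(t),\Gamma(t)]\ge F^0+\int_0^t\mc P[\tau,q(\tau)]\d\tau+\limsup_{j\to+\infty}\Delta_j,
\]
where
\[
\Delta_j:=\sum_{k=1}^{N_j}\Big(\mc K[\delta(s^j_k),\Gamma(s^j_k)]-\mc K[\delta(s^j_k),\Gamma(s^j_{k-1})]\Big)\ge0.
\]
\end{prop}

\begin{proof}
For $s<s'$ the state $q(s')$ is a competitor at time $s$. Hence
\begin{align*}
\mc F[s,q(s),\Gamma(s)]&\le\mc F[s,q(s'),\Gamma(s)]\\
&=\mc F[s',q(s'),\Gamma(s')]-\int_s^{s'}\mc P[\tau,q(s')]\d\tau-\mc K[\delta(s'),\Gamma(s')]+\mc K[\delta(s'),\Gamma(s)].
\end{align*}
We sum over the partitions of Lemma~\ref{lem:riemann}, which applies by \eqref{eq:bound}.
\end{proof}

\begin{thm}[\textbf{Existence of Generalised Energetic Evolutions}]\label{thm:gen}
The pair $(q,\Gamma)$ constructed above is a generalised energetic evolution.
\end{thm}

\begin{proof}
Lemma~\ref{lem:lsc} gives $\Gamma\ge\delta$, Proposition~\ref{prop:stab} gives stability, and the power is integrable by \eqref{eq:p}. By lower semicontinuity along the subsequence defining $q(t)$, by (A3) and by Fatou's lemma,
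\begin{equation}\label{eq:upper}
\mc F[t,q(t),\Gamma(t)]\le F^0+\limsup_n\int_0^tp_n\d\tau\le F^0+\int_0^t\mc P[\tau,q(\tau)]\d\tau.
\end{equation}
The opposite inequality is Proposition~\ref{prop:lower}.
\end{proof}

\section{\texorpdfstring{Equivalence between $\Gamma$ and $\delta_h$}{Equivalence between the History Variables}}\label{sec:equiv}

\begin{prop}\label{prop:equiv}
Assume ($\varphi$3), and let $(q,\Gamma)$ be a generalised energetic evolution. Then for every $t$
\begin{equation}\label{eq:equiv}
\Phi(\cdot,\Gamma(t,x,\omega))=\Phi(\cdot,\delta_h(t,x))\qquad\text{for a.e. }(x,\omega),
\end{equation}
and $q$ is an energetic evolution. If $m(a,b)>0$ for all $a<b$, then $\Gamma(t)=\delta_h(t)$.
\end{prop}

\begin{proof}
The case $t=0$ is clear, so let $t>0$. We have $\Gamma(t)\ge\Gamma(\tau)\ge\delta(\tau)$ for $\tau\le t$. An essential supremum is attained on a countable subfamily, so $\Gamma(t)\ge\delta_h(t)$. The energy balance and Proposition~\ref{prop:lower} give $\Delta_j\to0$. The integrand of $\Delta_j$ is non-negative, so along a subsequence it tends to $0$ at a.e. $(x,\omega)$.

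Fix such a point, at which also the countably many inequalities used below hold. Let $a:=\delta_h(t,x)$ and $b:=\Gamma(t,x,\omega)$, and suppose $a<b$. Put
\[
y_k:=\delta(s_k^j,x)\le a,\qquad\Gamma_k:=\Gamma(s_k^j,x,\omega),\qquad z_k:=\Gamma_k\vee a.
\]
Then $a=z_0\le\dots\le z_{N_j}=b$, because $\Gamma_0=\delta^0(x)\le a$. Moreover
\[
\Phi(y_k,z_k)-\Phi(y_k,z_{k-1})\le\Phi(y_k,\Gamma_k)-\Phi(y_k,\Gamma_{k-1}).
\]
Indeed, the left-hand side vanishes if $\Gamma_k\le a$, and otherwise $z_k=\Gamma_k$ and $z_{k-1}\ge\Gamma_{k-1}$. Summing over $k$ and letting $j\to+\infty$ we find $m(a,b)=0$. This proves \eqref{eq:equiv} and the last claim. By \eqref{eq:equiv} we have $\mc F[t,\cdot,\Gamma(t)]=\mc F[t,\cdot,\delta_h(t)]$, whence (GS) and (EB).
\end{proof}

Theorem~\ref{thm:gen} and Proposition~\ref{prop:equiv} together prove the main result.

\begin{thm}[\textbf{Existence of Energetic Evolutions with Complete Damage}]\label{thm:main}
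Let $d\ge1$, $r>1$ and $g\in AC([0,T];H^1(\Omega;\R^d))$. Assume \eqref{hyp:E}, \eqref{hyp:C} and ($\varphi$1)--($\varphi$3). Then every stable initial state is the initial value of an energetic evolution.
\end{thm}

\begin{rmk}
By Remarks~\ref{rmk:V} and \ref{rmk:ex}(c), this includes the existence statement of \cite[Theorem~4.8]{BCFR}. Under the convexity hypotheses of that theorem, the evolution is absolutely continuous in time by \cite[Proposition~4.5]{BCFR}. In general it is allowed to jump.
\end{rmk}

\section{Vanishing Residual Stiffness}\label{sec:eps}

We now pass to the limit in the models with moduli $E_i+\eps$. Their competitors belong to $H^1_D$, so we have to show that the larger class $V(\alpha)$ offers no energetic advantage.

\subsection{Approximation by Sobolev displacements}
The proof of the next result is a maximal function truncation in the spirit of \cite{AcFu}. A related statement for fields with a small jump set is proved in \cite{CCS}. In our case the set where the field is modified has to be absorbed in the broken region, at a small cost in $W^{1,r}$.

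\begin{prop}\label{prop:lusin}
Let $\alpha\in\mc A$, $v\in V(\alpha)$ and $\eta>0$. There are $\wh\alpha\in\mc A$, a compact set $K\subset\overline\Omega$ and $\bar v\in H^1_D$ such that
\[
\wh\alpha\ge\alpha,\qquad E(\wh\alpha)=0\ \text{ a.e. in }\Omega\setminus K,\qquad\bar v=v\ \text{ a.e. in }K,
\]
and $\wh\alpha\to\alpha$ in $W^{1,r}(\Omega)$ as $\eta\to0$.
\end{prop}

\begin{proof}
If $E$ is positive we take $\wh\alpha=\alpha$, $K=\overline\Omega$ and $\bar v=v$. Otherwise the zero set of $E$ is an interval $[a_*,1]$, by \eqref{hyp:E}. We denote by $\langle\cdot\rangle_B$ the mean value on $B$ and by $\mc M$ the Hardy--Littlewood maximal operator.

Lipschitz sets satisfy the corkscrew and Harnack chain conditions \cite{JK}, which we use in the following form. There is $N\ge1$ such that to every $y\in\overline U$ and every small $\rho$ one can assign a ball $B^{y,\rho}\subset U\cap B_\rho(y)$ with these properties:
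\begin{itemize}
\item[(G1)] $|B^{y,\rho}|\ge\rho^d/N$, and $B^{y,\rho}\subset U\setminus\Omega$ if $B_{\rho/2}(y)$ meets $U\setminus\Omega$;
\item[(G2)] if $|y-y'|\le\rho$ and $\rho/2\le\rho'\le2\rho$, then $B^{y,\rho}$ and $B^{y',\rho'}$ are the ends of a chain of at most $N$ balls contained in $U\cap B_{N\rho}(y)$, in which consecutive balls overlap in measure at least $\rho^d/N$.
\end{itemize}
We shall also use two elementary facts. If an affine function is bounded by $\lambda$ on a fixed proportion of a ball, then it is bounded by $C\lambda$ on the ball. For $h\ge0$ and a ball $B$, the mean over $(y,z)\in B\times B$ of $\int_0^1h(y+s(z-y))\d s$ is at most $2^d\langle h\rangle_B$; this follows by a change of variable in $y$ for $s\le1/2$, and in $z$ for $s\ge1/2$.

\emph{Step 1: the new damage.} Write the extension of $\alpha$ as $\alpha^\flat+f$, with $\alpha^\flat\in C_c^\infty(\R^d)$ and $\|f\|_{W^{1,r}}\le\eta$. Let $\phi_\rho$ be standard mollifiers whose profile is positive on $\overline B_1$, and set
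\[
\beta:=\sup_{j\ge0}\,\big(|f|+2^{-j}|\nabla f|\big)*\phi_{2^{-j}}.
\]
Each term is smooth, and is bounded together with its gradient by $C\mc M(|f|+|\nabla f|)\in L^r$. As in \cite{Kin}, the same bound passes to finite maxima and then to $\beta$. Thus $\|\beta\|_{W^{1,r}}\le C\eta$, $\beta$ is lower semicontinuous, and $\beta\ge|f|$ a.e. With a constant $\Lambda=\Lambda(N,d)\ge1$ to be fixed in Step~2, define
\[
\wh\alpha:=1\wedge(\alpha^\flat+\Lambda\beta+3\eta),\qquad K:=\{x\in\overline\Omega\mid\alpha^\flat(x)+\Lambda\beta(x)+3\eta\le a_*\}.
\]
These have the required properties. It remains to find $\bar v$, and we may assume $K\ne\emptyset$.

\emph{Step 2: rigid motions near $K$.} The function $h:=|e(v)|\chi_{\{\alpha\le a_*-\eta\}}$, extended by zero, belongs to $L^2(\R^d)$. Choose $\rho_0$ so small that (G1) and (G2) hold up to $2\rho_0$, that $(N+1)\rho_0\le1$, and that $\alpha^\flat$ oscillates by at most $\eta$ on balls of radius $(N+1)\rho_0$. Call a ball $B$ \emph{relevant} if $B\subset U\cap B_{(N+1)\rho}(x)$ and $|B|\ge\rho^d/N$ for some $x\in K$ and $\rho\le\rho_0$.

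Let $B$ be relevant. By \eqref{eq:ACL}, the mean over $(y,z)\in B\times B$ of the essential supremum of $|f|$ on $[y,z]$ is at most $C\langle|f|+\rho|\nabla f|\rangle_B\le C\beta(x)$, with $C=C(N,d)$. By Chebyshev's inequality, all pairs except a proportion $C/\Lambda$ satisfy
\[
\alpha\le\alpha^\flat(x)+\Lambda\beta(x)+2\eta\le a_*-\eta\ \text{ on }[y,z],\qquad\int_0^1h(y+s(z-y))\d s\le\Lambda\langle h\rangle_B.
\]
Almost all such pairs are sound and satisfy $|Jv(y,z)|\le C\Lambda\rho^2\langle h\rangle_B$. We call these pairs good.

Pick $x_0,\dots,x_d$ independently at random in small balls, of radius comparable to that of $B$, around the vertices of a regular simplex inscribed in $\frac12B$. The probability that some pair $(x_k,x_l)$, $k\neq l$, is not good is at most $C/\Lambda$. So is the expected proportion of points $y\in B$ for which some $(x_k,y)$ is not good. We fix $\Lambda$ large, depending only on $N$ and $d$, and apply Lemma~\ref{lem:simplex} with a suitable choice of the vertices. This gives a rigid motion $\pi_B$ such that
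\begin{equation}\label{eq:KP}
|v-\pi_B|\le C\rho\langle h\rangle_B\quad\text{on $B$, except on a proportion }\big(4N^{d+1}|B_1|\big)^{-1}\text{ of }B.
\end{equation}
If $B\subset U\setminus\Omega$ we take $\pi_B=0$.

Let $y\in\overline U$ and $\dist(y,K)\le\rho\le\rho_0$, and write $\pi^{y,\rho}:=\pi_{B^{y,\rho}}$. The balls of the chain in (G2) are relevant, and their exceptional sets in \eqref{eq:KP} have measure at most $\rho^d/(4N)$. So the rigid motions of consecutive balls differ by at most $C\rho\,\mc Mh(y)$ on a set of measure $\rho^d/(2N)$. Since they are affine, it follows that
\begin{equation}\label{eq:chain}
|\pi^{y,\rho}(y)-\pi^{y',\rho'}(y)|\le C\rho\,\mc Mh(y)\qquad\text{if }|y-y'|\le\rho,\quad\rho/2\le\rho'\le2\rho.
\end{equation}

\emph{Step 3: gluing.} Let $O:=\{x\in U\mid\dist(x,K)<\rho_0/4\}$ and, for $j>4/\rho_0$, let $D_j:=\dist(\cdot,K)+1/j$. Take a Whitney partition of unity $(\theta_k)$ on $O$ at scale $D_j$. That is, $\theta_k$ is supported in the ball of centre $y_k\in O$ and radius $D_j(y_k)/2$, and $\sum_k|\nabla\theta_k|\le C/D_j$ in $O$. Define
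\[
v^j:=\sum_k\theta_k\,\pi^{y_k,D_j(y_k)}\qquad\text{in }O.
\]
By (G1), $v^j=0$ in $O\setminus\Omega$. If $\theta_k(x)\ne0$, then \eqref{eq:chain} applies with $(y,\rho)=(x,D_j(x))$ and $(y',\rho')=(y_k,D_j(y_k))$. As $\sum_k\nabla\theta_k=0$, we get
\begin{equation}\label{eq:vj}
|e(v^j)(x)|\le C\mc Mh(x),\qquad|v^j(x)-\pi^{x,D_j(x)}(x)|\le CD_j(x)\,\mc Mh(x).
\end{equation}
For $\rho\in[\rho_0/2,\rho_0]$ the values $\pi^{x,\rho}(x)$ are bounded uniformly in $x\in O$, by \eqref{eq:KP} and because $v$ is finite a.e. Summing \eqref{eq:chain} over dyadic radii we deduce $|v^j|\le C(1+\mc Mh)$ in $O$, with $C$ independent of $j$.

At a.e. $x\in K$ the function $v$ is approximately continuous and $\mc Mh(x)$ is finite. At such a point \eqref{eq:KP} gives $\pi^{x,\rho}(x)\to v(x)$ as $\rho\to0$, and so $v^j(x)\to v(x)$ by \eqref{eq:vj}. Let $\zeta$ be a smooth function equal to $1$ on $K$ and compactly supported in $\{\dist(\cdot,K)<\rho_0/4\}$. Since $\mc Mh\in L^2$, Korn's inequality shows that $\zeta v^j$ is bounded in $H^1_D$. Any weak limit point $\bar v$ equals $v$ a.e. in $K$.
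\end{proof}

\begin{cor}\label{cor:dense}
If $\psi(y)\le C(1+y^2)$, it is enough to check \eqref{eq:stable} for competitors with $\wt v_1,\wt v_2\in H^1_D$.
\end{cor}

\begin{proof}
Given any competitor $\wt q$, let $\wh\alpha_i$, $K_i$, $\bar v_i$ be obtained from $(\wt v_i,\wt\alpha_i)$ by Proposition~\ref{prop:lusin}. Let $\zeta_i$ be smooth functions with values in $[0,1]$, equal to $1$ on $K_i$ and to $0$ at distance larger than $1/l$ from $K_i$. The fields
\[
\wh v_1:=\zeta_1\bar v_1+(1-\zeta_1)\zeta_2\bar v_2,\qquad\wh v_2:=\zeta_2\bar v_2+(1-\zeta_2)\zeta_1\bar v_1
\]
belong to $H^1_D$, and $\wh v_i=\wt v_i$ on $A_{\wh\alpha_i}$. By Lemma~\ref{lem:seg}(iii), $\mc E[t,(\wh{\bm v},\wh{\bm\alpha})]=\mc E[t,(\wt{\bm v},\wh{\bm\alpha})]$. Their slip is $\zeta_1\zeta_2|\bar v_1-\bar v_2|$. At a.e. point it equals $\chi_{K_1\cap K_2}\wt\delta\le\wt\delta$ for large $l$. Dominated convergence gives
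\[
\limsup_{l\to+\infty}\mc F[t,(\wh{\bm v},\wh{\bm\alpha}),\Gamma]\le\mc F[t,(\wt{\bm v},\wh{\bm\alpha}),\Gamma].
\]
As $\eta\to0$ the right-hand side tends to $\mc F[t,\wt q,\Gamma]$, by \eqref{eq:above}.
\end{proof}

\subsection{Convergence of the evolutions}
Let $\eps_n\to0^+$. We denote by $\mc F_n$, $\mc P_n$ and $\sigma_{i,n}$ the energy, the power and the stresses of the model with moduli $E_i+\eps_n$.

\begin{thm}[\textbf{From Incomplete to Complete Damage}]\label{thm:eps}
Under the hypotheses of Theorem~\ref{thm:main}, assume $\psi(y)\le C(1+y^2)$ and let $q^0$ be a stable initial state. Let $q_n$ be energetic evolutions for the moduli $E_i+\eps_n$, with history slips $\gamma_n$, such that
\[
\bm\alpha_n(0)\wto\bm\alpha^0\text{ in }W^{1,r},\qquad\delta_n(0)\to\delta^0\text{ in measure},\qquad\mc F_n[0,q_n(0),\delta_n(0)]\to F^0.
\]
Then there are a subsequence and an energetic evolution $q$ for the moduli $E_i$, starting from $q^0$, such that for every $t\in(0,T]$
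\[
\bm\alpha_n(t)\to\bm\alpha(t)\text{ strongly in }W^{1,r},\qquad\mc F_n[t,q_n(t),\gamma_n(t)]\to\mc F[t,q(t),\delta_h(t)].
\]
Along a further subsequence depending on $t$, the stresses $\sigma_{i,n}[t,q_n(t)]$ converge to $\sigma_i[t,q(t)]$ strongly in $L^2$, and the displacements converge as in Proposition~\ref{prop:comp}(b).
\end{thm}

The conditions on the initial data hold, for instance, for a laminate which starts unloaded and undamaged, if each $w_i$ is minimal at $0$.

\begin{proof}
The $q_n(t)$ are states also for the moduli $E_i$, and $\mc F\le\mc F_n\le C$ on them, as in \eqref{eq:bound}. Thus (A1) holds, and $\|\sigma_{i,n}[t,q_n(t)]-\sigma_i[t,q_n(t)]\|_{L^2}\le C\sqrt{\eps_n}$. The energy balance gives (A3) with $p_n(\tau):=\mc P_n[\tau,q_n(\tau)]$. For fixed $\wt v_i\in H^1_D$ the energies $\mc F_n$ and $\mc F$ differ by $O(\eps_n)$, so (A2) holds for such competitors.

We construct $(q,\Gamma)$ as in Section~\ref{sec:ex}. The proof of Proposition~\ref{prop:stab} gives \eqref{eq:stable} for competitors in $H^1_D$, and Corollary~\ref{cor:dense} extends it to all of them. Property (A2) is used nowhere else. So $q$ is an energetic evolution, by Theorem~\ref{thm:gen} and Proposition~\ref{prop:equiv}.

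Fix $t>0$ and let $F(t):=\mc F[t,q(t),\Gamma(t)]=\mc F[t,q(t),\delta_h(t)]$. Every subsequence of $q_n(t)$ has a further one with a limit $q'=(\bm v',\bm\alpha(t))$ in the sense of Proposition~\ref{prop:comp}. Along it, stability, Lemma~\ref{lem:lsc} and the last inequality in \eqref{eq:upper} give
\[
F(t)\le\mc F[t,q',\Gamma(t)]\le\liminf_n\mc F[t,q_n(t),\gamma_n(t)]\le\limsup_n\mc F_n[t,q_n(t),\gamma_n(t)]\le F(t).
\]
Hence the total energies converge. Each term of $\mc F$ is lower semicontinuous, so each converges along the further subsequence. In particular $\|\nabla\alpha_{i,n}(t)\|_{L^r}\to\|\nabla\alpha_i(t)\|_{L^r}$, which gives the strong convergence of the damage. Along the subsequence defining $q(t)$, the convergence of $\mc E$ shows that the fields $Y_i[q_n(t)]$ in Step~4 of Proposition~\ref{prop:comp} converge strongly to $Y_i[q(t)]$. So do the stresses.
\end{proof}

\section{Non-existence for Degenerate Cohesive Laws}\label{sec:counter}

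We finally show that ($\varphi$3) cannot be removed from Theorem~\ref{thm:main}. We work in the setting of \cite{BCFR}, with $\Omega=(0,1)\Subset U$, $r=2$, $\CC_i=1$ and $g(t,x)=\bar u(t)x$, and we take
\begin{equation}\label{eq:Ew}
E_1(a)=E_2(a)=4-\tfrac72a,\qquad w_1(a)=w_2(a)=Ma,
\end{equation}
with $M$ large. The bar will have two sites at which slip can occur, and initially only the first one is active. Under unloading, it is favourable to move the slip to the second site as long as that site is unused. Once it has been used, the first site is the better one. There is no first positive time at which to make the move, and this rules out every evolution.

\subsection{The layers}
Let $x_1:=0.3$, $x_2:=0.7$, $I_j:=[x_j-0.1,x_j+0.1]$ and $J_j:=[x_j-0.05,x_j+0.05]$. We fix the following functions on $[0,1]$:
\begin{itemize}
\item $b$ is Lipschitz, with $b=x_j-x$ on $I_j$ and $b'=1$ elsewhere, so that $|b|\le0.1$;
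\item $B$ is smooth with values in $[\frac12,1]$, and equals $B_1:=1$ on $[0,0.4]$ and $B_2:=\frac12$ on $[0.6,1]$;
\item $\chi$ is smooth with values in $[0,1]$, is supported in the interior of $I_1\cup I_2$, and $\{\chi=1\}=J_1\cup J_2$;
\item $f:=\chi\,(1-b^2/(2B))$ and $\theta(x):=0.3+\int_0^xf\in[0.3,0.7]$.
\end{itemize}
We define $\bm\alpha^0$ by $E_1(\alpha_1^0)=B/(1-\theta)$ and $E_2(\alpha^0_2)=B/\theta$. These values lie in $[\frac12,4]$. So the functions $\alpha_i^0$ take values in $[0,1]$, are smooth, and are constant near the end points.

Let $s:=u_1-u_2\in H_0^1(0,1)$, $A:=B/(\theta(1-\theta))$, $c:=\int_0^1A^{-1}\d x$ and $\ell(s):=\int_0^1fs\d x$. Then
\[
\sum_{i=1}^2E_i(\alpha_i^0)(u_i')^2=A(u_2'+\theta s')^2+B(s')^2,\qquad\int_0^1(u_2'+\theta s')\d x=\bar u-\ell(s).
\]
For given $s$ and damage $\bm\alpha^0$, the least elastic energy and the corresponding total stress are therefore
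\begin{equation}\label{eq:reduced}
\frac{(\bar u-\ell(s))^2}{2c}+\frac12\int_0^1B(s')^2\d x,\qquad\sigma_1+\sigma_2=\frac{\bar u-\ell(s)}c.
\end{equation}

We choose the concave and bounded profile $\psi(y):=\int_0^y(1-\sqrt\tau)^+\d\tau$, and set
\[
H(s):=\int_0^1\Big(\frac12B(s')^2+\psi(|s|)\Big)\d x-\ell(s).
\]
This functional is coercive and weakly lower semicontinuous in $H^1_0(0,1)$. A \emph{bump at $x_j$} is a function $\big((a-(x-x_j)^2/(4B_j))^+\big)^2$, with $a\ge0$, whose support is contained in $J_j$.

\begin{lemma}\label{lem:H}
We have $H\ge0$. Moreover $H(s)=0$ if and only if $s$ is the sum of a bump at $x_1$ and a bump at $x_2$.
\end{lemma}

\begin{proof}
Since $\int_0^1(s')^2\ge4\|s\|^2_\infty$, we have $H(s)\ge\|s\|_\infty^2-0.4\|s\|_\infty>0$ if $\|s\|_\infty>1/2$. Otherwise let $y:=|s|\le1/2$. Integrating $b\sqrt y\,y'$ by parts we find
\[
H(s)=\int_0^1\bigg(\frac{(By'-b\sqrt y)^2}{2B}+f\,(y-s)+\Big[1-\frac{b^2}{2B}-f-\frac23(1+b')\sqrt y\Big]y\bigg)\d x.
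\]
On $I_1\cup I_2$ the square bracket equals $(1-\chi)(1-b^2/(2B))$. Elsewhere it is at least $0.99-\frac43\sqrt{1/2}>0$. So $H(s)\ge0$, with equality exactly when $s=y$, $y=0$ outside $J_1\cup J_2$, and $By'=b\sqrt y$. On a component of $\{y>0\}$ in $J_j$ the last equation reads $(\sqrt y)'=(x_j-x)/(2B_j)$. As $y$ vanishes at both ends, the component is centred at $x_j$ and $y$ is a bump there.
\end{proof}

On a bump at $x_j$ with parameter $a$, the functional $\ell$ takes the value
\[
\sqrt{B_j}\int_\R\Big(1-\frac{\xi^2}2\Big)\Big(\big(a-\tfrac14\xi^2\big)^+\Big)^2\d\xi,
\]
which is continuous and strictly increasing in the admissible range of $a$. Fix $l_0>0$ small. For $l\in[0,l_0]$ there is then a unique bump $\beta_j^l$ at $x_j$ with $\ell(\beta_j^l)=l$. We set
\[
s^0:=\beta_1^{l_0},\qquad s^*:=\beta_2^{l_0},\qquad h_1:=s^0(x_1),\qquad h_2:=s^*(x_2).
\]
Since $B_2<B_1$, we have $0<h_1<h_2<1/4$. The loading is $\bar u(t):=c+l_0-t$, with any $T\in(0,l_0/2]$. The initial state $q^0$ has damage $\bm\alpha^0$, signed slip $s^0$, and the least elastic energy \eqref{eq:reduced}. Finally, let
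\[
R_0(t,s):=\frac{(\ell(s)-l_0+t)^2}{2c}+H(s)\ge0.
\]
By Lemma~\ref{lem:H},
\begin{equation}\label{eq:zeros}
R_0(t,s)=0\iff s=\beta_1^l+\beta_2^{l_0-t-l}\ \text{ for some }l\in[0,l_0-t].
\end{equation}

\subsection{The cohesive law}
We take $\Phi(y,z):=\psi(y)+P_1(y,z)+P_2(y,z)$, where
\begin{align*}
P_1(y,z)&:=\kappa\Big(\big[y\wedge(z-y)\wedge(z-\tfrac12h_1)\wedge(\tfrac14-y)\big]^+\Big),\\
P_2(y,z)&:=\tfrac14\big[(y-h_1)\wedge(z-y)\wedge(\tfrac14-y)\big]^+.
\end{align*}
Here $\kappa$ is non-decreasing and $\frac14$-Lipschitz, and vanishes only at $0$. Both terms vanish for $z\le y$ and for $y\ge1/4$, while $\psi'\ge1/2$ on $[0,1/4]$. So $\Phi$ comes from a bounded Lipschitz density $\varphi$ with profile $\psi$, which satisfies ($\varphi$1) and ($\varphi$2). Also $\Phi(0,\cdot)=0$, and $\Phi$ is $\frac32$-Lipschitz in $y$.

To choose $\kappa$ we introduce two functions of $t\in(0,T]$ which do not depend on it:
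\begin{align*}
\mu(t)&:=\min\Big\{R_0(\tau,s)+\int_0^1P_2(|s|,s^*)\d x\ \Big|\ \tau\in[t,T],\ s(x_2)\ge\frac{h_1+h_2}2\Big\},\\
\eta(t)&:=\sup\Big\{\max_{J_1}\big(|s|-\beta_1^{l_0-t}\big)^+\ \Big|\ R_0(\tau,s)\le\frac{l_0t}c\text{ for some }\tau\in[0,t]\Big\}.
\end{align*}
The function $\mu$ is non-decreasing. It is positive, because an admissible $s$ with $R_0(\tau,s)=0$ satisfies $h_1<s(x_2)<h_2$ by \eqref{eq:zeros}, and then $P_2(|s|,s^*)>0$ near $x_2$. Moreover $\eta(t)\to0$ as $t\to0$, by compactness, because all zeros of $R_0(0,\cdot)$ lie below $s^0$ on $J_1$. Hence
\[
\lambda(a):=1\wedge\inf\{\mu(t)\mid t\in(0,T],\ \eta(t)\ge a\}
\]
is positive and non-decreasing for $a>0$. We define $\kappa(a):=\frac14\int_0^{a\wedge1}\lambda$. It has the properties listed above, and
\begin{equation}\label{eq:kappa}
\kappa(\eta(t))<\mu(t)\qquad\text{for every }t\in(0,T].
\end{equation}

Let $R(t,s,\gamma):=R_0(t,s)+\int_0^1(P_1+P_2)(|s|,\gamma)\d x$. By \eqref{eq:reduced}, the least total energy with damage $\bm\alpha^0$, signed slip $s$ and history $\gamma$ is
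\begin{equation}\label{eq:total}
\mc D[\bm\alpha^0]+\frac c2+l_0-t+R(t,s,\gamma).
\end{equation}

\begin{lemma}\label{lem:frozen}
If $M$ is large enough, then $q^0$ is a stable initial state, and every energetic evolution starting from it satisfies $\bm\alpha(t)=\bm\alpha^0$ for all $t$.
\end{lemma}

\begin{proof}
Convexity and an integration by parts give
\begin{equation}\label{eq:Dlow}
\mc D[\bm\alpha]-\mc D[\bm\alpha^0]\ge(M-C_0)\|\bm\alpha-\bm\alpha^0\|_{L^1}\qquad\text{for }\bm\alpha\ge\bm\alpha^0,
\end{equation}
where $C_0:=\max_i\|(\alpha^0_i)''\|_\infty$ and the $L^1$ norms of the two components are added. Suppose that $\bm v$ minimises $\mc F[t,(\cdot,\bm\alpha),\gamma]$ for some $t$, $\bm\alpha$ and $\gamma$. Comparison with $\bm v=0$ bounds the stresses in $L^2$, and the Lipschitz bound on $\Phi$ gives $|\sigma_i'|\le3/2$. So $v_i'$ is bounded in $L^\infty$. Hence there is $C_1$, independent of $M$, such that
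\begin{equation}\label{eq:Elip}
\big|\mc E[\tau,(\bm v,\bm\alpha)]-\mc E[\tau,(\bm v,\wt{\bm\alpha})]\big|\le C_1\|\bm\alpha-\wt{\bm\alpha}\|_{L^1}\qquad\text{for all }\tau\text{ and all }\wt{\bm\alpha}\in\mc A^2.
\end{equation}

Let $M>C_0+C_1$. By \eqref{eq:Dlow} and \eqref{eq:Elip}, the minimum over $\bm v$ of the energy at time $0$ with damage $\bm\alpha\ge\bm\alpha^0$ is not smaller than the one with damage $\bm\alpha^0$. Since $R\ge0=R(0,s^0,s^0)$, the state $q^0$ is stable.

Now let $q$ be an energetic evolution, with total energy $F(t)$. For $\tau<\tau'$, we test stability at time $\tau$ with $(\bm v(\tau'),\bm\alpha(\tau))$. Using \eqref{eq:Elip} and $\delta_h(\tau)\le\delta_h(\tau')$ we get
\[
\mc D[\bm\alpha(\tau')]-\mc D[\bm\alpha(\tau)]-C_1\|\bm\alpha(\tau')-\bm\alpha(\tau)\|_{L^1}\le F(\tau')-F(\tau)-\int_\tau^{\tau'}\mc P[\varsigma,q(\tau')]\d\varsigma.
\]
We sum over the partitions of Lemma~\ref{lem:riemann}. By (IR) and (EB) we obtain $\mc D[\bm\alpha(t)]-\mc D[\bm\alpha^0]\le C_1\|\bm\alpha(t)-\bm\alpha^0\|_{L^1}$. With \eqref{eq:Dlow} this gives $\bm\alpha(t)=\bm\alpha^0$.
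\end{proof}

\begin{thm}[\textbf{Non-existence}]\label{thm:counter}
Consider the one--dimensional model with the moduli and dissipation functions \eqref{eq:Ew}, with $M$ large. There are a bounded Lipschitz density $\varphi$ satisfying ($\varphi$1) and ($\varphi$2), with concave profile of class $C^1$, an affine loading $\bar u$ and a stable initial state from which no energetic evolution starts.
\end{thm}

\begin{proof}
We use the data constructed above and suppose that an energetic evolution exists. By Lemma~\ref{lem:frozen} and \eqref{eq:total}, its signed slip $s(t)$ minimises $R(t,\cdot,\delta_h(t))$. Let $R(t)$ be the minimum value. Comparison with $s=0$ gives $|\ell(s(t))-l_0+t|\le l_0$. The energy balance and \eqref{eq:reduced} then yield
\begin{equation}\label{eq:Rsmall}
R(t)=\frac1c\int_0^t\big(\ell(s(\tau))-l_0+\tau\big)\d\tau\le\frac{l_0t}c.
\end{equation}
By the definition of $\eta$, it follows that $\delta_h(t)\le\beta_1^{l_0-t}+\eta(t)$ on $J_1$. We compare with $\beta_1^{l_0-t}$, which does not exceed $h_1$ and so does not activate $P_2$. By \eqref{eq:kappa} we obtain
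\begin{equation}\label{eq:Rmu}
R(t)\le\kappa(\eta(t))<\mu(t)\qquad\text{for every }t\in(0,T].
\end{equation}

The family $s(t)$ is bounded in $H^1_0(0,1)$. Let $\bar s$ be a uniform limit point as $t\to0^+$. By \eqref{eq:Rsmall} and $\delta_h(t)\ge s^0$, we have $R_0(0,\bar s)=0$ and $P_1(|\bar s|,s^0)\equiv0$. Thus $\bar s=\beta_1^l+\beta_2^{l_0-l}$ for some $l$. If $0<l<l_0$, then $0<\bar s(x_1)<h_1$ and $P_1(|\bar s|,s^0)$ is positive at $x_1$. So $\bar s$ is either $s^0$ or $s^*$.

Suppose that $s(t_k)\to s^*$ along a sequence $t_k\to0^+$. Then $\delta_h(t)\ge s^*$ for every $t>0$, and $s(t_k,x_2)\ge(h_1+h_2)/2$ for large $k$. Hence $R(t_k)\ge\mu(t_k)$, against \eqref{eq:Rmu}.

Therefore $s(t)\to s^0$ uniformly as $t\to0^+$. For small $t>0$ we then have $s(t,x_1)>0$, and $\delta_h(t)\le h_1/2$ on $J_2$. The latter gives $R(t,\beta_2^{l_0-t},\delta_h(t))=0$, and so $R(t)=0$. By \eqref{eq:zeros},
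\[
0<s(t,x_1)<h_1\le\delta_h(t,x_1).
\]
Thus $P_1(|s(t)|,\delta_h(t))>0$ near $x_1$, and $R(t)>0$. This is a contradiction.
\end{proof}

\subsection*{Conclusions}
The data of Theorem~\ref{thm:counter} admit a generalised evolution, by Theorem~\ref{thm:gen} or by \cite[Theorem~2.11]{BCFR}. So for general monotone cohesive laws the fictitious history variable cannot be eliminated. Under ($\varphi$3) it always can, whatever the dimension and whether or not the layers break. We do not claim that ($\varphi$3) is necessary for each individual density. Our argument also uses that the history is a scalar, and it does not cover the mixed--mode laws of \cite{FR}.

\appendix
\section{Monotone Families and Riemann Sums}

The first lemma is a form of the Helly principle for Young measures used in \cite{CT}.

\begin{lemma}\label{lem:helly}
Let $\gamma_n(t)\colon\Omega\to[0,+\infty]$ be measurable functions, non-decreasing in $t\in[0,T]$. There are a subsequence and measurable functions $\Gamma(t)\colon\Omega\times(0,1)\to[0,+\infty]$, non-decreasing in $t$, such that
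\begin{equation}\label{eq:young}
\int_\Omega f(x,\gamma_n(t,x))\d x\to\int_\Omega\int_0^1f(x,\Gamma(t,x,\omega))\d\omega\d x
\end{equation}
for every $t$ and every $f\in L^1(\Omega;C^0([0,+\infty]))$.
\end{lemma}

\begin{proof}
Consider $f(x,z)=h(x)(z/(1+z))^j$, with $j\ge0$ an integer and $h$ in a countable dense set of non-negative integrable functions. For these $f$ the left-hand side of \eqref{eq:young} is bounded and monotone in $t$. By Helly's theorem, along one subsequence it converges for all such $f$ and all $t$. These functions span a dense subspace, so it converges for every $f$. By the fundamental theorem on Young measures with compact target \cite{Val}, the limit is $\int_\Omega\int f(x,z)\d\nu^t_x(z)\d x$, for a measurable family of probability measures $\nu_x^t$ on $[0,+\infty]$.

If $s\le t$, testing with functions which are non-decreasing in $z$ shows that, for a.e. $x$, $\nu_x^s([0,z])\ge\nu_x^t([0,z])$ for all $z$. So the quantile function $\Gamma(t,x,\omega):=\min\{z\mid\nu^t_x([0,z])\ge\omega\}$ is non-decreasing in $t$. It is measurable, and its law with respect to $\omega$ is $\nu^t_x$.
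\end{proof}

\begin{lemma}\label{lem:riemann}
Let $q(\tau)$, $\tau\in[0,t]$, be states with bounded elastic energy, such that $p(\tau):=\mc P[\tau,q(\tau)]$ is integrable. There is a sequence of partitions $(s^j_k)_k$ of $[0,t]$ such that
\[
\sum_k\int_{s^j_{k-1}}^{s^j_k}\mc P[\tau,q(s^j_k)]\d\tau\to\int_0^tp(\tau)\d\tau.
\]
\end{lemma}

\begin{proof}
For every Bochner integrable function $G$ on $[0,t]$ there are partitions, with mesh tending to $0$, such that $\sum_k\int_{s^j_{k-1}}^{s^j_k}\|G(\tau)-G(s^j_k)\|\d\tau\to0$; see \cite[Lemma~4.12]{DFT}. We apply this to $G=(p,\dot g)$. The claim follows from the uniform continuity of $g$ and the estimate
\[
\big|\mc P[\tau,q(s)]-p(s)\big|\le C\|\dot g(\tau)-\dot g(s)\|_{H^1}+C\|g(\tau)-g(s)\|_{H^1}\|\dot g(\tau)\|_{H^1}.\qedhere
\]
\end{proof}

\end{document}
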